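\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\HF}{\operatorname{HF}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\bx}{\bar{x}}
\newcommand{\by}{\bar{y}}
\newcommand{\bw}{\bar{w}}
\newcommand{\va}{\vec{a}}
\newcommand{\nat}{\natural}

\begin{document}

\title[A Short Proof of the Resonance Relations]{A Short Proof of the
Resonance Relations for Perfect Hamiltonian Diffeomorphisms}
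\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ginzburg and Kerman on resonances
between the mean indices of a Hamiltonian diffeomorphism with finitely many
periodic orbits. The sharp form of that theorem, in which zero or rational
mean indices are left out, has so far rested on the theory of symplectically
degenerate maxima. We replace this theory by an elementary inequality for the
spectral invariants of iterates and the computation of one coefficient of the
pair-of-pants product. The manifold is not required to be rational.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Ginzburg and Kerman proved in \cite{GK} that, on a closed symplectic manifold
of dimension $2n$ with finite minimal Chern number $N\geq n+1$, the mean
indices of a Hamiltonian diffeomorphism with finitely many periodic orbits are
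linearly dependent over $\Z$ modulo $2N$. A single rational mean index makes
such a dependence trivial. The theorem therefore has a sharp form, asserting
that the irrational mean indices are already dependent. This is the form used,
for instance, in the symplectic proof of Franks' theorem in \cite{CKRTZ}.

Almost all the difficulty lies in the sharp form. In \cite{GK} it is deduced
from \cite[Theorem 1.18]{GG:gaps}, according to which a symplectically
degenerate maximum forces infinitely many periodic orbits. That result is the
hard case of the Conley conjecture; see \cite{Gi,Hi}. In this paper we prove
the whole resonance theorem without it, and without local Floer homology,
generating functions or equivariant Floer theory. (The resonance formula for
Reeb flows in \cite{GK} is an independent statement, obtained there by a
direct count of generators, and we do not discuss it.)

\subsection{The resonance theorem}
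Let $(M^{2n},\omega)$ be a closed connected symplectic manifold, and let $N$
be given by $\langle c_1(TM),\pi_2(M)\rangle=N\Z$. All periodic orbits in this
paper are contractible, and fixed or periodic points are the initial points of
such orbits. A Hamiltonian diffeomorphism $\varphi=\varphi_H$ is
\emph{perfect} if $H$ has finitely many one-periodic orbits $x_1,\ldots,x_m$
and every periodic orbit of $H$ is an iterate of one of them. Denote by
$\Delta_i\in\R/2N\Z$ the mean index of $x_i$. For $I\subset\{1,\ldots,m\}$,
the group of \emph{resonances} among the $\Delta_i$ with $i\in I$ is
$$
\CR_I=\Big\{\va\in\Z^I \;\Big|\; \sum_{i\in I}a_i\Delta_i=0 \bmod 2N\Big\}.
$$

\begin{Theorem}[\cite{GK}]
\label{thm:res}
Let $\varphi$ be perfect, let $n+1\leq N<\infty$, and set $I=\{1,\ldots,m\}$.
\begin{itemize}
\item[(i)] The group $\CR_I$ is non-zero.
\item[(ii)] If $\CR_I=\Z\va$ and some $a_i$ is positive, then all $a_i$ are
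non-negative and $\sum a_i\leq N/(N-n)$.
\item[(iii)] Assertion (i) remains true for
$I=\{i\mid \Delta_i \text{ is irrational}\}$, and assertion (ii) remains true
for $I=\{i\mid \Delta_i\neq 0\}$.
\end{itemize}
\end{Theorem}

In \cite{GK}, part (iii) carries the extra hypothesis that $M$ is rational,
which we will not need. All three parts follow in a few lines from Kronecker's
theorem and the next result.

\begin{Theorem}
\label{thm:arc}
Let $\varphi$ be perfect and $n+1\leq N<\infty$. Then some $\Delta_i$ lies in
the half-open arc $(0,2n]\subset\R/2N\Z$.
\end{Theorem}

For the closed arc $[0,2n]$, this follows at once from the non-vanishing of
Floer homology in degree $n$, as in \cite{SZ}, and that is enough for (i) and
(ii). The work is in excluding the end point $0$.

We do this by comparing two estimates for the spectral invariant $c$ of the
fundamental class. First, when $H$ has finitely many one-periodic orbits, we
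can lower $c(H)$ a little by a bump function supported near the fixed points.
The support is displaceable, and it follows formally that the $k$th iterate
satisfies $c(H^{\nat k})<k\,c(H)$ for all large $k$
(Proposition~\ref{prop:upper}). Second, if no mean index lies in $(0,2n]$, the
pair-of-pants product gives the opposite inequality for arbitrarily large $k$
(Proposition~\ref{prop:lower}).

\subsection{Relation to earlier work}
The proof of \cite[Theorem 1.18]{GG:gaps} combines local Floer homology, a
geometric description of symplectically degenerate maxima, and a squeezing
argument in filtered Floer homology. It was extended to some irrational
manifolds in \cite{He}, and a proof for tori by generating functions is given
in \cite{Ma}. Recently Bai, Shelukhin, Wilkins and Xu \cite{BSWX} proved the
result for all closed manifolds by means of equivariant power operations.
Their theorem can also be used to remove the rationality hypothesis from (iii),
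so it is only the proof of Theorem~\ref{thm:res} that we claim as new.

The closest predecessor of Proposition~\ref{prop:upper} is
\cite[Theorem 1.2]{GG:rev}; see also \cite{Ci}. There the strict inequality is
proved for rational manifolds, provided that all periodic orbits are isolated
and none is a symplectically degenerate maximum. The last assumption is exactly
the one we have to avoid. The tools in our proof are familiar: the displacement
argument of \cite{Os,Sc}, and the rearrangement of a product into conjugates
used in the theory of partial quasi-morphisms \cite{EP}. To our knowledge, they
have not been combined in this way before. The regularity of zero-energy curves
in Proposition~\ref{prop:lower} is known from \cite{Se,CGG}, and we include the
short argument. The passage from Theorem~\ref{thm:arc} to
Theorem~\ref{thm:res} is in substance that of \cite{GK}.

\section{Spectral invariants of iterates}

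\subsection{Conventions and standard facts}
In this section $n+1\leq N\leq\infty$. Then $M$ is weakly monotone, and Floer
homology over $\Z_2$ is defined as in \cite{HS,MS}. We write $\bx$ for an orbit
$x$ with a capping $A$. Two cappings are identified when the integrals of
$\omega$ and $c_1(TM)$ over their difference vanish. The action is
$\CA_H(\bx)=-\int_A\omega+\int H_t(x(t))\,dt$, where $i_{X_H}\omega=-dH$. The
Conley--Zehnder index $\mu$ equals $n$ at a maximum of a $C^2$-small Morse
function, and $\Delta(\bx)\in\R$ is the corresponding mean index. By
$H^{\nat k}$ we mean $H$ regarded as a $k$-periodic Hamiltonian. We have
\begin{equation}
\label{eq:index}
|\mu(\bx)-\Delta(\bx)|\leq n,\qquad
\Delta(\bx^k)=k\Delta(\bx),\qquad
\CA_{H^{\nat k}}(\bx^k)=k\CA_H(\bx),
\end{equation}
where $x$ is non-degenerate in the first formula. The mean index depends
continuously on the Hamiltonian and the capped orbit; see \cite{SZ}.

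For non-degenerate $H$, a chain $\sigma\in\CF_l(H)$ is a formal sum of capped
orbits of index $l$ with finitely many terms above any given action. Let
$\CA_H(\sigma)$ be the largest action of a term, and set
$$
c(H)=\inf\big\{\CA_H(\sigma)\;\big|\;
\sigma \text{ is a cycle representing } [M]\in\HF_n(H)\big\}.
$$
A Hamiltonian $H$ determines an element $h=[H]$ of the group
$\widetilde{\operatorname{Ham}}(M)\times\R$, consisting of the homotopy class
of its flow and its total mean value. In this group $[H^{\nat k}]=h^k$ and
$[G][H]=[G_t+H_t\circ(\varphi_G^t)^{-1}]$. (Time is reparametrized whenever
this is needed to make a Hamiltonian periodic.) We use the following standard
properties; see \cite{Oh,Sc}, \cite[Section 12.4]{MS} and, for (S3),
\cite{Us}.
\begin{itemize}
\item[(S1)] $|c(G)-c(H)|\leq\|G-H\|_{C^0}$. Hence $c$ extends continuously to
all Hamiltonians.
\item[(S2)] $c(H)=c(h)$ depends only on $h=[H]$. Moreover,
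$c(gh)\leq c(g)+c(h)$ and $c(ghg^{-1})=c(h)$.
\item[(S3)] If $H$ is non-degenerate, then $c(H)$ is the action of a capped
orbit of index $n$.
\end{itemize}

\subsection{The upper bound}

\begin{Lemma}
\label{lem:shift}
Let $G$ be non-degenerate, $g=[G]$, and $f_s=[sF]$, where $F\colon M\to\R$ is
equal to a constant $\kappa$ on an open set $V$. Assume that for all $s$ in an
interval containing $0$, the fixed points of $gf_s$ lie in $V$. Then
$c(gf_s)=c(g)+\kappa s$ on this interval.
\end{Lemma}

\begin{proof}
The flow of $F$ is the identity on $V$. Hence $G_t+sF\circ(\varphi_G^t)^{-1}$
has the same one-periodic orbits as $G$, they are non-degenerate, and their
actions are shifted by $\kappa s$. By (S1) and (S3), the function
$c(gf_s)-\kappa s$ is continuous in $s$ and takes values in the countable set
of actions of $G$. So it is constant.
\end{proof}

\begin{Proposition}
\label{prop:upper}
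Assume that $H$ has finitely many one-periodic orbits. Then there are constants
$\eta>0$ and $C$ such that, for all $k\in\N$,
$$
c(H^{\nat k})\leq k\,c(H)-k\eta+C.
$$
\end{Proposition}

\begin{proof}
Let $P$ be the finite set of fixed points of $\varphi_H$. A function without
critical points on $P$ generates a flow which, for a short time, moves $P$ off
itself. After a small perturbation, we obtain a non-degenerate Hamiltonian $B$
and an open set $U\supset P$ with
$\varphi_B(\overline U)\cap\overline U=\emptyset$. Choose a function $F$
supported in $U$ and equal to $1$ on an open set $V\supset P$. Put $h=[H]$,
$b=[B]$ and $f_s=[sF]$.

The flow of $F$ preserves $\overline U$, so for every $s$ the fixed points of
$bf_s$ lie outside $\overline U$, where $F=0$. The lemma gives $c(bf_s)=c(b)$.
Therefore
\begin{equation}
\label{eq:bounded}
c(f_s)\leq c(b^{-1})+c(b)=:C\quad\text{for all } s\in\R.
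\end{equation}

Next, there is $\eta>0$ such that the fixed points of $[G]f_s$ lie in $V$
whenever $|s|\leq\eta$ and $G$ is sufficiently $C^\infty$-close to $H$.
Otherwise a limit of orbits would be a contractible one-periodic orbit of $H$
starting outside $V$. Set $f=f_{-\eta}$. Applying the lemma to non-degenerate
Hamiltonians $G\to H$ and using (S1), we get
\begin{equation}
\label{eq:drop}
c(hf)=c(h)-\eta.
\end{equation}

Finally, $h^kf^k$ is a product of $k$ conjugates of $hf$:
$$
h^kf^k=\big(h^{k-1}(hf)h^{-(k-1)}\big)\cdots\big(h(hf)h^{-1}\big)\,(hf).
$$
By (S2), \eqref{eq:bounded} and \eqref{eq:drop},
$$
c(h^k)\leq c(h^kf^k)+c(f^{-k})\leq k\,c(hf)+C=k\,c(h)-k\eta+C. \qedhere
$$
\end{proof}

\subsection{The lower bound}
We first recall the pair-of-pants product with $k$ inputs, in the
branched-cover model of \cite{AS}; see also \cite[Section 3]{CGG} and
\cite{MS,PSS}. Assume that $G$ and $G^{\nat k}$ are non-degenerate. Let
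$\Sigma=\{z\in\C\mid z^k\neq 1\}$, and define
$(s,t)\colon\Sigma\to\R\times\R/\Z$ by $z^k-1=e^{2\pi(s+it)}$. This branched
cover has $k$ negative ends of degree one and a positive end of degree $k$.
Consider the equation
\begin{equation}
\label{eq:pants}
(du-X_{G_t}\otimes dt)^{0,1}=0,\qquad u\colon\Sigma\to M,
\end{equation}
for a domain-dependent compatible almost complex structure $J$ which agrees on
the ends with those defining the Floer complexes. A solution with inputs
$\bx_1,\ldots,\bx_k$ at the negative ends and output $\bw$ at the positive end
has Fredholm index and energy
\begin{gather}
\ind u=\sum_j\mu(\bx_j)-(k-1)n-\mu(\bw), \label{eq:ind}\\
\frac12\int_\Sigma|du-X_{G_t}\otimes dt|^2
=\sum_j\CA_G(\bx_j)-\CA_{G^{\nat k}}(\bw). \label{eq:energy}
\end{gather}
Transversality is achieved by an arbitrarily small generic perturbation of $J$
and of the Hamiltonian term over a fixed compact subset of $\Sigma$. The energy
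identity then holds up to an error which tends to zero with the perturbation,
uniformly in $u$. Counting solutions of index zero gives a chain map
$\CF_*(G)^{\otimes k}\to\CF_*(G^{\nat k})$ inducing the $k$-fold quantum
product. In particular, if a cycle $\sigma$ represents $[M]$, then so does the
image $\sigma^{*k}$ of $\sigma^{\otimes k}$.

\begin{Proposition}
\label{prop:lower}
Let $G$ and $G^{\nat k}$ be non-degenerate. Assume that
\begin{itemize}
\item[(a)] every capped one-periodic orbit of $G$ of index $n$ has mean index
less than $1/k$;
\item[(b)] no capped $k$-periodic orbit of $G$ has index $n+1$.
\end{itemize}
Then $c(G^{\nat k})\geq k\,c(G)$.
\end{Proposition}

\begin{proof}
Let $\sigma\in\CF_n(G)$ represent $[M]$, and let $\by$ be a term of $\sigma$
with the largest action $\alpha\geq c(G)$. We will show that, for a small
perturbation of \eqref{eq:pants}, the orbit $\by^k$ is a term of $\sigma^{*k}$.
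This suffices. Indeed, by (b) there are no non-zero boundaries in degree $n$,
so $\sigma^{*k}$ is the only cycle representing $[M]$, and
$c(G^{\nat k})=\CA_{G^{\nat k}}(\sigma^{*k})\geq k\alpha$.

\smallskip
\emph{Step 1: there is exactly one unperturbed solution.}
The map $u_0=y\circ t$ solves \eqref{eq:pants} with inputs $\by,\ldots,\by$ and
output $\by^k$. Conversely, let $u$ be a solution with output $\by^k$ whose
inputs are terms of $\sigma$. By \eqref{eq:energy}, all inputs have action
$\alpha$ and $du=X_{G_t}\otimes dt$. Thus $u$ is independent of $s$ on the
positive end and agrees there with $u_0$. Along any path in $\Sigma$, both maps
solve the same ordinary differential equation, and so $u=u_0$. Each input is
therefore the orbit $y$ with a capping of action $\alpha$ and index $n$, that
is, $\by$.

\smallskip
\emph{Step 2: this solution is regular and has index zero.}
The linearized flow along $y$ defines a symplectic connection on $y^*TM$. Its
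pull-back $\nabla$ by $t$ is a flat symplectic connection on $u_0^*TM$. Since
$du_0-X_{G_t}\otimes dt=0$, the linearization of \eqref{eq:pants} at $u_0$ is
$D\xi=(\nabla\xi)^{0,1}$. If $D\xi=0$, then $\xi$ and its derivatives decay
exponentially on the ends, and $\nabla\xi$ is complex linear. By flatness and
Stokes' theorem,
$$
\int_\Sigma|\nabla\xi|^2=\int_\Sigma d\big(\omega(\xi,\nabla\xi)\big)=0.
$$
So $\xi$ is parallel. It is then independent of $s$ on the ends, and decay
forces $\xi=0$. Thus $D$ is injective. On the other hand, (a) and
\eqref{eq:index} give $\mu(\by^k)\leq k\Delta(\by)+n<n+1$, so that
$\ind D=n-\mu(\by^k)\geq 0$ by \eqref{eq:ind}. Hence $D$ is an isomorphism and
$\mu(\by^k)=n$.

\smallskip
\emph{Step 3: the count is unchanged by a small perturbation.}
Finitely many terms of $\sigma$ have action $\alpha$, and the others have
action at most $\alpha-\delta$ for some $\delta>0$. Once the error in
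\eqref{eq:energy} is less than $\delta$, only terms of action $\alpha$ can be
inputs of a solution with output $\by^k$. The energy of such solutions tends to
zero with the perturbation, which rules out bubbling and breaking. By
Gromov--Floer compactness and Step 1, these solutions converge to $u_0$. By
Step 2 and the implicit function theorem, there is exactly one of them when the
perturbation is small. Therefore $\by^k$ has coefficient $1$ in $\sigma^{*k}$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:arc}}
Suppose that no $\Delta_i$ lies in $(0,2n]$. Let $\eta$ and $C$ be the
constants of Proposition~\ref{prop:upper} for $H$. By Dirichlet's approximation
theorem, there is an integer $k\geq 1$ with $k\eta>C$ such that every
$k\Delta_i$ lies in the arc $(-1,1)\subset\R/2N\Z$. Then the following hold:
\begin{itemize}
\item $c(H^{\nat k})<k\,c(H)$;
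\item no capped one-periodic orbit of $H$ has mean index in $[1/k,\,2n]$;
\item no capped $k$-periodic orbit of $H$ has mean index in $[1,\,2n+1]$.
\end{itemize}
The last statement uses that $\varphi$ is perfect and that $2n+1\leq 2N-1$.

All three conditions persist under $C^\infty$-small perturbations of $H$. For
the first, this follows from (S1). For the other two, it follows from the
compactness of $M$ and the continuity of the mean index, the intervals being
closed. Choose such a perturbation $G$ with $G$ and $G^{\nat k}$
non-degenerate. By \eqref{eq:index}, an orbit of index $n$ has mean index in
$[0,2n]$, and an orbit of index $n+1$ has mean index in $[1,2n+1]$. Thus $G$
satisfies (a) and (b), and Proposition~\ref{prop:lower} contradicts the
inequality $c(G^{\nat k})<k\,c(G)$. \qed

\subsection{Proof of Theorem \ref{thm:res}}
We prove (i) and (ii) for any set $I$ containing all $i$ with $\Delta_i\neq0$.
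Put $\bar\Delta=(\Delta_i/2N)_{i\in I}\in\T^I=\R^I/\Z^I$ and $\rho=1-n/N$.
Every iterate $\varphi^k$ is perfect, with mean indices $k\Delta_i$. By
Theorem~\ref{thm:arc}, the set $I$ is non-empty and some coordinate of
$k\bar\Delta$ lies in the arc $(0,n/N]$. Hence the sequence $k\bar\Delta$,
$k\in\N$, avoids the open cube $(-\rho,0)^I\subset\T^I$, and so does its
closure. By Kronecker's theorem, this closure is
$$
\Gamma=\{\theta\in\T^I\mid \va\cdot\theta=0 \bmod 1
\text{ for all } \va\in\CR_I\}.
$$

\subsubsection{Proof of (i)}
Since $\Gamma\neq\T^I$, we have $\CR_I\neq0$.

\subsubsection{Proof of (ii)}
Let $a_+>0$ be the sum of the positive components of $\va$, and $-a_-$ the sum
of the negative ones. As $\theta$ ranges over $(-\rho,0)^I\subset\R^I$, the
number $\va\cdot\theta$ fills the interval $(-\rho a_+,\,\rho a_-)$. Since
$\Gamma$ misses the cube, this interval contains no integer. Excluding $0$
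gives $a_-=0$. Excluding $-1$ then gives $a_+\leq 1/\rho=N/(N-n)$.

\subsubsection{Proof of (iii)}
The second assertion is included in what we have just proved. For the first,
choose $q\in\N$ with $q\Delta_i=0$ for all rational $\Delta_i$. The non-zero
mean indices of $\varphi^q$ are the $q\Delta_i$ with $\Delta_i$ irrational. By
(i) applied to $\varphi^q$, they satisfy a resonance $\va\neq0$. Then $q\va$ is
a non-zero resonance among the irrational mean indices of $\varphi$. \qed

\begin{Remark}
\label{rmk:conley}
Proposition~\ref{prop:upper} alone implies the Conley conjecture for closed
symplectically aspherical manifolds, proved in \cite{Gi,Hi}. If there were
finitely many periodic points, we could pass to an iterate and assume that
$\varphi_H$ is perfect. On such manifolds $c$ is always an action value
\cite{Sc}, so $c(H^{\nat k})/k$ would take finitely many values. Let the least
of them be attained at $k=l$. The proposition, applied to $H^{\nat l}$,
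produces a smaller value at a large multiple of $l$, a contradiction.
\end{Remark}

\begin{Remark}
When $\omega$ vanishes on the kernel of $c_1(TM)$ in $\pi_2(M)$, as it does for
$\CP^n$, Theorem~\ref{thm:arc} does not require Proposition~\ref{prop:lower}
either. Suppose the theorem fails, and let $S$ be the set of $k$ such that
$k\Delta_i\in(2n,2N)$ whenever $\Delta_i\neq0$. Then $1\in S$ and, by
Dirichlet's theorem, every element of $S$ has arbitrarily large multiples in
$S$. Passing to the limit in (S3), we see that $c(H^{\nat k})$ is the action of
a capped orbit with mean index in $[0,2n]$. For $k\in S$, this orbit is
$\bx_i^k$, where $\bx_i$ is $x_i$ with its unique capping of mean index zero.
Thus $c(H^{\nat k})/k$ takes finitely many values on $S$, and we conclude as in
Remark~\ref{rmk:conley}.
\end{Remark}

\begin{thebibliography}{CKRTZ}

\bibitem[AS]{AS}
A. Abbondandolo, M. Schwarz, Floer homology of cotangent bundles and the loop
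product, \emph{Geom.\ Topol.}, \textbf{14} (2010), 1569--1722.

\bibitem[BSWX]{BSWX}
S. Bai, E. Shelukhin, N. Wilkins, G. Xu, Quantum Steenrod powers and
Hamiltonian maps, Preprint 2026, arXiv:2607.25960.

\bibitem[\c{C}i]{Ci}
E. \c{C}ineli, Conley conjecture and local Floer homology,
\emph{Arch.\ Math.}, \textbf{111} (2018), 647--656.

\bibitem[\c{C}GG]{CGG}
E. \c{C}ineli, V.L. Ginzburg, B.Z. G\"urel, Pseudo-rotations and holomorphic
curves, \emph{Selecta Math.\ (N.S.)}, \textbf{26} (2020); arXiv:1905.07567.

\bibitem[CKRTZ]{CKRTZ}
B. Collier, E. Kerman, B.M. Reiniger, B. Turmunkh, A. Zimmer, A symplectic
proof of a theorem of Franks, \emph{Compos.\ Math.}, \textbf{148} (2012),
1969--1984.

\bibitem[EP]{EP}
M. Entov, L. Polterovich, Quasi-states and symplectic intersections,
\emph{Comment.\ Math.\ Helv.}, \textbf{81} (2006), 75--99.

\bibitem[Gi]{Gi}
V.L. Ginzburg, The Conley conjecture, \emph{Ann.\ of Math.}, \textbf{172}
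(2010), 1127--1180.

\bibitem[GG1]{GG:gaps}
V.L. Ginzburg, B.Z. G\"urel, Action and index spectra and periodic orbits in
Hamiltonian dynamics, \emph{Geom.\ Topol.}, \textbf{13} (2009), 2745--2805.

\bibitem[GG2]{GG:rev}
V.L. Ginzburg, B.Z. G\"urel, Conley conjecture revisited,
\emph{Int.\ Math.\ Res.\ Not.} 2019, no.\ 3, 761--798; arXiv:1609.05592.

\bibitem[GK]{GK}
V.L. Ginzburg, E. Kerman, Homological resonances for Hamiltonian
diffeomorphisms and Reeb flows, \emph{Int.\ Math.\ Res.\ Not.} 2010, no.\ 1,
53--68; arXiv:0901.4644.

\bibitem[He]{He}
D. Hein, The Conley conjecture for irrational symplectic manifolds,
\emph{J. Symplectic Geom.}, \textbf{10} (2012), 183--202.

\bibitem[Hi]{Hi}
N. Hingston, Subharmonic solutions of Hamiltonian equations on tori,
\emph{Ann.\ of Math.}, \textbf{170} (2009), 529--560.

\bibitem[HS]{HS}
H. Hofer, D. Salamon, Floer homology and Novikov rings, in \emph{The Floer
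Memorial Volume}, 483--524, Birkh\"auser, Basel, 1995.

\bibitem[Ma]{Ma}
M. Mazzucchelli, Symplectically degenerate maxima via generating functions,
\emph{Math.\ Z.}, \textbf{275} (2013), 715--739.

\bibitem[MS]{MS}
D. McDuff, D. Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology},
2nd ed., AMS, Providence, RI, 2012.

\bibitem[Oh]{Oh}
Y.-G. Oh, Construction of spectral invariants of Hamiltonian paths on closed
symplectic manifolds, in \emph{The Breadth of Symplectic and Poisson Geometry},
525--570, Birkh\"auser, Boston, 2005.

\bibitem[Os]{Os}
Y. Ostrover, A comparison of Hofer's metrics on Hamiltonian diffeomorphisms and
Lagrangian submanifolds, \emph{Commun.\ Contemp.\ Math.}, \textbf{5} (2003),
803--811.

\bibitem[PSS]{PSS}
S. Piunikhin, D. Salamon, M. Schwarz, Symplectic Floer--Donaldson theory and
quantum cohomology, in \emph{Contact and Symplectic Geometry}, 171--200,
Cambridge Univ.\ Press, 1996.

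\bibitem[SZ]{SZ}
D. Salamon, E. Zehnder, Morse theory for periodic solutions of Hamiltonian
systems and the Maslov index, \emph{Comm.\ Pure Appl.\ Math.}, \textbf{45}
(1992), 1303--1360.

\bibitem[Sc]{Sc}
M. Schwarz, On the action spectrum for closed symplectically aspherical
manifolds, \emph{Pacific J. Math.}, \textbf{193} (2000), 419--461.

\bibitem[Se]{Se}
P. Seidel, The equivariant pair-of-pants product in fixed point Floer
cohomology, \emph{Geom.\ Funct.\ Anal.}, \textbf{25} (2015), 942--1007.

\bibitem[Us]{Us}
M. Usher, Spectral numbers in Floer theories, \emph{Compos.\ Math.},
\textbf{144} (2008), 1581--1592.

\end{thebibliography}

\end{document}
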